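# Generators of class S chiral algebras and Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal strong generators of the class S chiral algebra of type $A_{n-1}$ associated to a sphere with $b\ge3$ maximal punctures. Apart from the currents and an explicit list of singlets, they all transform in the representations $(\wedge^a)^{\otimes b}$. For $n>a(a+1)/2$ we prove that their multiplicities, weight by weight, are the coefficients of the quantum Donaldson–Thomas invariant of the $(b-1)$-loop quiver in dimension $a$. A refinement determines the entire minimal generating set for every $b$ when $n\le9$, and for the $T_n$ algebras when $n\le13$.

## 1 Introduction

Every four-dimensional $\mathcal N=2$ superconformal field theory contains a protected chiral algebra [1]. For theories of class S these algebras are labelled by punctured Riemann surfaces, and most of them have no Lagrangian description. The first thing needed to work with such an algebra is a list of its strong generators.

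Beem, Peelaers, Rastelli and van Rees [2] organized these algebras into a topological field theory. Together with Lemos and Peelaers [3], they proposed a list of generators for $T_n$: the currents, singlets of weights $2,\dots,n$, and a single multiplet in each $(\wedge^a)^{\otimes3}$. Conjecture 2 of [2] makes the analogous proposal throughout genus zero. Arakawa [4] later constructed the genus zero algebras, computed their characters and associated varieties, and identified the smallest of them with known algebras. His construction is cohomological and does not supply generators.

In this paper we count the generators. The single multiplet in $(\wedge^a)^{\otimes b}$ turns out to be the lowest member of a finite tower. For large $n$ the tower is enumerated by a Donaldson–Thomas (DT) invariant. For $T_n$, for example, the numbers of multiplets with $a=1,2,\dots$ stabilize to
$$1,\ 1,\ 1,\ 2,\ 5,\ 13,\ 35,\ 100,\ \dots$$
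We also find the leading finite-$n$ correction and decide exactly which singlets are generators. The precise statements are Theorem 1 and Corollary 2.

The method is to view a generator as a functional that kills all composite operators. Such functionals are functions on a space of differential operators, and their correlators are governed by the Gaudin model [10, 12]. Killing composites then becomes a bound on growth when two clusters of points are pulled apart.

Several ingredients come from earlier work. The polynomials obeying our growth bounds were related to Efimov's description of DT invariants [14] by Reineke, Rhoades and Tewari [16]. Dotsenko and Mozgovoy [17] showed that DT invariants count the generators of *free* vertex algebras, which is the closest precedent for our result. Our singlet fields come from the renormalization of the critical-level centre used by Frenkel and Gaitsgory [7].

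We treat only type A with maximal punctures. When $a(a-1)/2\ge n$, there can remain a range of high weights in which we obtain only an upper bound.

Section 2 collects the results we use. Section 3 states the theorem and works out examples. Section 4 translates the problem into one about differential operators, and Section 5 proves the theorem. Two technical arguments are placed in Appendices A and B.

## 2 Background

### 2.1 Review of genus zero chiral algebras

Let $\mathfrak g=\mathfrak{sl}_n$ with $n\ge2$, and put $r=b-2$. We write dominant weights as partitions $\nu$ with $n$ parts, up to adding full columns. The irreducible representation is $R_\nu$, the critical-level Weyl module is $\mathbb V_\nu$, and $\omega_a=(1^a)$. Set
$$d_i=\nu_i+n-i,\qquad \Delta_\nu=r\langle\nu,\rho\rangle,\qquad H_\nu(q)=\frac{\prod_{i<j}(1-q^{d_i-d_j})}{\prod_{m\ge1}(1-q^m)^{n-1}}.$$
In particular $\Delta_{\omega_a}=ra(n-a)/2$.

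Arakawa's algebras $\mathcal V_b$ have the following properties [4].

- $\mathcal V_b$ carries $b$ commuting critical-level current algebras, integrable over $SL_n[[t]]^b$. The $b$ copies of the Feigin–Frenkel centre act identically. (We twist currents by the diagram automorphism where necessary.)
- $\mathcal V_2$ is the algebra of chiral differential operators on $SL_n$. Principal Drinfeld–Sokolov reduction $\mathsf H$ at one puncture gives $\mathsf H(\mathcal V_b)=\mathcal V_{b-1}$.
- $\mathcal V_b$ is simple and conformal, with character $\sum_\nu q^{\Delta_\nu}H_\nu(q)^{-r}\prod_{i=1}^b\operatorname{ch}\mathbb V_\nu(q,x_i)$.

We fix $b\ge3$ and write $\mathcal V=\mathcal V_b$. The centre splits $\mathcal V$ into blocks $\mathcal V^\nu$, each filtered by quotients of $\mathbb V_\nu^{\boxtimes b}$. The lowest weight space of $\mathcal V^\nu$ is one multiplet $Q_\nu$ in $R_\nu^{\otimes b}$, of weight $\Delta_\nu$. We abbreviate $Q=Q_{\omega_1}$ and $\bar Q=Q_{\omega_{n-1}}$.

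We use three results of Frenkel and Gaitsgory [5, 6]:

- $\operatorname{End}\mathbb V_\nu$ is a quotient of the centre, with Hilbert series $H_\nu$.
- $\mathsf H(\mathbb V_\nu)$ is free of rank one over this ring, generated by the class of the highest weight vector.
- $\mathsf H$ is exact and fully faithful from $SL_n[[t]]$-integrable critical-level modules to modules over the centre.

Let $\mathcal V_+$ be the part of positive weight. Let $C_1$ be the span of all $\partial u$ and $u_{(-1)}v$ with $u,v\in\mathcal V_+$. Homogeneous fields generate $\mathcal V$ strongly exactly when they span $U=\mathcal V_+/C_1$ [19]. A minimal generating set is therefore a lift of a basis of $U$.

### 2.2 Review of the Gaudin model

Let $Y_\nu$ be the set of $n$-dimensional subspaces $E\subset\mathbb C((y^{-1}))$ whose nonzero elements have degrees in $D=\{d_1,\dots,d_n\}$. Each has a unique basis
$$e_i=y^{d_i}+\sum_{j<d_i,\ j\notin D}c_{ij}\,y^j .$$
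Thus $Y_\nu$ is an affine space, graded by $\deg c_{ij}=d_i-j$. Spaces of polynomials form the Schubert cell $\Omega_\nu\subset Y_\nu$, of dimension $|\nu|$. We write $\operatorname{Wr}E$ for the monic Wronskian, and $L_E$ for the monic differential operator with kernel $(\operatorname{Wr}E)^{-1/n}E$.

For distinct real $z_1,\dots,z_N$, the Gaudin operator is
$$\operatorname{rdet}\Big(\delta_{ij}\partial_y-\sum_p\frac{e_{ji}^{(p)}}{y-z_p}\Big).$$
Its coefficients are commuting self-adjoint operators on $(\mathbb C^n)^{\otimes N}$ that commute with $\mathfrak{gl}_n$. On the isotypic component of a partition $\nu$ of $N$, each joint eigenvalue is the monic operator whose kernel is some $E\in\Omega_\nu$ with $\operatorname{Wr}E=\prod_p(y-z_p)$ [12, 13]. We denote the orthogonal projector onto that eigenspace by $\pi_E$.

The centre has generators $S_2,\dots,S_n$ for which $L=\partial^n+\sum_kS_k(y)\partial^{n-k}$ has three properties [9, 10, 11]:

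- The current Ward identities turn $L$ into the traceless Gaudin operator, whose eigenvalues are the $L_E$.
- The Poisson bracket of the centre is the second Adler–Gelfand–Dickey bracket, up to a nonzero factor.
- The diagram automorphism acts by $L\mapsto(-1)^nL^\dagger$.

In our conventions $L$ is, up to sign, the formal adjoint of the column determinant of [11]. Modes are defined by $S_k(y)=\sum_mS_{k,m}y^{-m-k}$.

## 3 Generators of class S chiral algebras

### 3.1 The list of generators

Symmetric polynomials in $z_1,\dots,z_c$ are polynomials in the quantities $t_1,\dots,t_c$ defined by
$$\prod_{i=1}^c(y-z_i)=\exp\Big(\sum_{j=1}^ct_j\partial_y^j\Big)y^c,\qquad\deg t_j=j.\tag{3.1}$$
These are rescaled finite free cumulants [18]. The translation-invariant symmetric polynomials form $\mathbb C[t_2,\dots,t_c]$. Let $\mathcal D_c$ be the subspace of those $f$ such that
$$\deg_xf(z_I+x,\ z_J)<r\,|I|\,|J|\tag{3.2}$$
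for every splitting of $\{1,\dots,c\}$ into nonempty sets $I,J$. Here $z_I+x$ means that $x$ is added to each $z_i$ with $i\in I$.

Let $\tau$ be the substitution $t_j\mapsto(-1)^{j+1}t_j$. For $a\le n/2$ define
$$\mathcal D_{a,n}=\{f\in\mathcal D_a:\ \tau f\in\mathcal D_{n-a}\}.$$
In the second condition, $\tau f$ is read as a function of $n-a$ points through (3.1).

**Theorem 1.** *For $n\ge2$ and $b\ge3$, a minimal set of strong generators of $\mathcal V_b$ consists of the following.*

1. *The currents, which are omitted if $(n,b)=(2,3)$.*
2. *One singlet of weight $k$ for each $k$ with $2\le k\le n$ and $k<r(n-1)$.*
3. *For $1\le a\le n-1$ and $d\ge0$, some number $m_{a,d}$ of multiplets in $(\wedge^a)^{\otimes b}$ of weight $ra(n-a)/2+d$.*

*For $a\le n/2$, both $m_{a,d}$ and $m_{n-a,d}$ are at most $\dim(\mathcal D_{a,n})_d$. They equal it whenever $d<r(n-1)$.*

**Corollary 2.** *If $n>a(a+1)/2$, the numbers $m_{a,d}=m_{n-a,d}=\dim(\mathcal D_a)_d$ are the coefficients of the quantum DT invariant of the $(b-1)$-loop quiver in dimension $a$. In particular, with $\mu$ the Möbius function,*
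$$\sum_dm_{a,d}=\frac1{a^2}\sum_{e\mid a}\mu(a/e)\,(-1)^{b(a-e)}\binom{(b-1)e-1}{e-1}.$$
*Moreover, the bound in Theorem 1 is attained for all $a$ and $d$ if $n\le9$, or if $b=3$ and $n\le13$.*

*Proof.* Condition (3.2) says that $(\sum_{i\in I}\partial_{z_i})^{r|I||J|}$ kills $f$. So $\mathcal D_a$ is the symmetric part of the slim subgraph space of the complete graph on $a$ vertices with $r$-fold edges [16, §2]. By [16, Theorem 1.2], its graded dimensions are the coefficients of the quantum DT invariant of the $(r+1)$-loop quiver. Their sum is given by Reineke's formula [15].

The slim subgraph space lives in degrees at most $r\binom a2-a+1$ [16, §2]. If $a\ge2$ and $n>a(a+1)/2$, this is less than $r(n-a-1)$. In such degrees the condition on $\tau f$ is automatic, since $|I||J|\ge n-a-1$. The case $a=1$ is immediate.

In the ranges of the last assertion, $r\binom a2-a+1<r(n-1)$ for all $a\le n/2$. ∎

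### 3.2 Simple examples

For $(n,b)=(2,3),(2,4),(3,3)$ the theorem gives no singlet generators, as expected for the symplectic bosons and the $\mathfrak{so}_8$ and $\mathfrak e_6$ current algebras. For $(2,5)$ and $(4,3)$ it gives the stress tensor as the only singlet. These lists agree with the ones bootstrapped in [2] and [3].

**The case $a=2$.** For every $n\ge4$ there is one multiplet for each even $d<b-2$, and no others.

**The case $a=3$.** Let $\delta=8t_2^3+9t_3^2$, which is proportional to the discriminant. The polynomials $t_2^it_3^j\delta^k$ with $j\le1$ form a basis of $\mathbb C[t_2,t_3]$, and have degree $2i+3j+4k$ in $z_1$. Hence for $n\ge7$
$$\sum_dm_{3,d}\,q^d=\sum_{j\le1,\ 2i+3j+4k<2r}q^{2i+3j+6k}.$$
For $b=5$ this gives six multiplets, at $d=0,2,3,4,5,6$. When $n=6$ the last one disappears, because $\tau\delta$ is not proportional to $\delta$. So the range in Corollary 2 is sharp for $a=3$.

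**Trinions.** For $b=3$ the spaces $\mathcal D_1,\mathcal D_2,\mathcal D_3$ consist of constants, and $\mathcal D_4=\langle1,t_2\rangle$. The lists proposed in [2, 3] retain only the $d=0$ term of each tower.

**Growth with the rank.** Take $a=\lfloor n/2\rfloor\ge2$. Every polynomial in $t_2,\dots,t_a$ of degree at most $a-2$ lies in $\mathcal D_{a,n}$. The number of multiplets in this one representation is therefore at least the partition number $p(a-2)$, which grows faster than any power of $n$.

## 4 Correlators and differential operators

### 4.1 Functionals as functions

Let $\mathfrak n$ be the span of the negative modes of all $b$ current algebras. Let $\mathcal F_\nu$ be the graded space of $\mathfrak g^b$-maps $\mathcal V\to R_\nu^{\otimes b}$ that kill $\mathfrak n\mathcal V$. An element has degree $d$ if it is supported in weight $\Delta_\nu+d$. The element dual to $Q_\nu$ is written $\langle\nu|$. Let $K\subset\mathcal V$ be the subalgebra generated by the currents.

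**Lemma 3.**

(i) *$\mathcal V/\mathfrak n\mathcal V=\bigoplus_\nu R_\nu^{\otimes b}\otimes\mathcal F_\nu^*$. The space $\mathcal F_\nu$ has Hilbert series $H_\nu$, and is generated from $\langle\nu|$ by the modes $S_{k,m}$ with $m\ge1$.*

(ii) *If $R_\nu\subset R_{\lambda_1}\otimes\dots\otimes R_{\lambda_N}$, then $\langle\nu|Q_{\lambda_1}(z_1)\cdots Q_{\lambda_N}(z_N)|0\rangle$ is not identically zero.*

(iii) *There are singlets $W_k$ of weight $k$, for $2\le k\le n$, such that for all currents $J$ and all $j\ge0$*
$$J_{(j)}W_k\in K,\qquad S_{l\,(j)}W_k=\{S_{l\,(j)}S_k\}.$$
*The braces denote the Poisson bracket of the centre.*

The proof is in Appendix A.

Let $\mathcal G_\nu\subset\mathcal F_\nu$ consist of the functionals that kill $C_1$ and the vacuum. Since $\mathfrak n\mathcal V$ lies in $C_1$ plus the span of the currents,
$$U/(\text{currents})=\bigoplus_\nu R_\nu^{\otimes b}\otimes\mathcal G_\nu^*.$$
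Unless $(n,b)=(2,3)$, there are no fields of weight $\frac12$, so the currents are independent in $U$. In the exceptional case $\mathcal V$ is the symplectic boson algebra [4] and they are composite. It remains to compute $\mathcal G_\nu$.

Let $\mathcal O_\nu$ be the ring of polynomials on $Y_\nu$ invariant under multiplication of $E$ by $1+y^{-1}\mathbb C[[y^{-1}]]$. This group acts freely, with slice $\operatorname{Wr}E=y^{|\nu|}$, so $\mathcal O_\nu$ has Hilbert series $H_\nu$. On the slice, the Frobenius recursion expresses the $c_{ij}$ as polynomials in the coefficients of $L_E$. These coefficients therefore generate $\mathcal O_\nu$.

Multiplication by $y$ identifies $Y_\nu$ with $Y_{\nu+(1^n)}$. By truncating Laurent series, we see that a nonzero element of $\mathcal O_\nu$ is nonzero on $\Omega_{\nu+(k^n)}$ for large $k$.

For a partition $\nu$ of $N$ and $f\in\mathcal F_\nu$, put
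$$\Phi_f(z)=\langle f|Q(z_1)\cdots Q(z_N)|0\rangle,\qquad\Phi_\nu=\Phi_{\langle\nu|}.$$
These are rational functions with values in the $\mathfrak g^b$-maps $((\mathbb C^n)^{\otimes N})^{\otimes b}\to R_\nu^{\otimes b}$. We let $\pi_E$ act on the indices of the first puncture.

**Lemma 4.** *Replacing $L$ by $L_E$ gives a graded isomorphism $\mathcal F_\nu\cong\mathcal O_\nu$. Under it,*
$$\Phi_f\,\pi_E=f(E)\,\Phi_\nu\,\pi_E.\tag{4.1}$$

*Proof.* Write $f=\langle\nu|\tilde f$ with $\tilde f$ a polynomial in the $S_{k,m}$. The Ward identities give (4.1) with $\tilde f(L_E)$ in place of $f(E)$.

Suppose $f=0$. By Lemma 3(ii), $\tilde f(L_E)$ vanishes at some point of $\Omega_\nu$ above each generic real $z$. Its zero set then has dimension $N$, so it is all of $\Omega_\nu$. The same holds after adding columns to $\nu$, so $\tilde f(L_E)=0$ in $\mathcal O_\nu$.

We obtain a well-defined surjection $\mathcal F_\nu\to\mathcal O_\nu$. The two Hilbert series agree, so it is an isomorphism. ∎

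#### A single column

Take $\nu=\omega_a$ with $1\le a\le n$. The origin $E_0\in\Omega_{\omega_a}$ is spanned by the monomials of degree at most $n$ other than $y^{n-a}$. The cell is parametrized by
$$E_t=\exp\Big(-\sum_{j\le a}t_j(-\partial)^j\Big)E_0.\tag{4.2}$$
The Wronskian of $E_t$ vanishes at $z$ exactly when $(y-z)^n\in E_t$. It follows that $\operatorname{Wr}E_t$ is the polynomial (3.1) with $c=a$.

The representation $\wedge^a$ occurs once in $(\mathbb C^n)^{\otimes a}$, so $\Phi_{\omega_a}$ is a scalar function times a fixed tensor. Fields of $n$-ality two have weight at least $\Delta_{\omega_2}$. The poles of $\Phi_{\omega_a}$ therefore have order at most $2\Delta_{\omega_1}-\Delta_{\omega_2}=r$. Its total degree is $\Delta_{\omega_a}-a\Delta_{\omega_1}=-r\binom a2$. Hence, for a fixed nonzero tensor $C$,
$$\Phi_f(z_1,\dots,z_a)=C\,f(E_t)\prod_{i<j}(z_i-z_j)^{-r}.\tag{4.3}$$

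### 4.2 The action of the singlets

Assign level $i+j$ to the operator $y^{-i}\partial^j$. Let $\mathfrak p$ be the algebra of differential operators with coefficients in $y^{-1}\mathbb C[[y^{-1}]]$, completed by level. The group $\Gamma=1+\mathfrak p$ acts on $Y_\nu$.

**Lemma 5.** *For $m\ge k$, the map $f\mapsto f\circ W_{k,-m}$ is a derivation $\xi_{k,m}$ of $\mathcal O_\nu$. Up to a nonzero constant, it moves $E$ by an operator in $\mathfrak p$ of level at least $m$, of the form*
$$P_{k,m}=y^{k-1-m}\partial^{k-1}+(\text{lower order}).$$
*An element $f$ is killed by all these derivations if and only if it is $\Gamma$-invariant.*

*Proof.* By Lemma 3(iii), the commutator of $W_{k,-m}$ with a negative current mode is a sum of weight-raising modes of elements of $K$. Such modes map $\mathcal V$ into $\mathfrak n\mathcal V$. So $W_{k,-m}$ preserves $\mathcal F_\nu$, and it kills $\langle\nu|$ by degree.

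Its commutators with the $S_l$ are their Poisson brackets with $\oint\varphi S_k\,dy$, where $\varphi=y^{k-1-m}$. It therefore acts by the Adler–Gelfand–Dickey flow
$$\delta L=(LX)_+L-L(XL)_+,\qquad X=\partial^{k-n-1}\varphi+\partial^{-n}\psi .$$
Here $\psi$ is the differential polynomial that keeps the coefficient of $\partial^{n-1}$ zero.

This flow moves $\ker L$ by the operator $(XL)_+$. Its leading term is $\varphi\,\partial^{k-1}$, and by homogeneity its coefficient of $\partial^j$ is $O(y^{j-m})$. Conjugation by $(\operatorname{Wr}E)^{1/n}$ preserves this form. So $\Gamma$-invariants are killed by the $\xi_{k,m}$.

Conversely, an element of $\mathfrak p$ agrees on $E$ with an element of $\mathfrak p$ of order less than $n$, by division by the operator with kernel $E$. The latter is a level-convergent combination of the $P_{k,m}$ and a multiplication operator. Multiplication operators kill $\mathcal O_\nu$. ∎

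**Lemma 6.** *For $1\le a\le n-1$, restriction to $\Omega_{\omega_a}$ is injective on $\Gamma$-invariants. If $a\le n/2$, its image is all of $\mathbb C[t_1,\dots,t_a]$.*

*Proof.* In degree $m$, the tangent space of $Y_{\omega_a}$ at $E_0$ is the space of functions on
$$A_m=\{d\in D:\ d-m\notin D\}.$$
This set consists of the $d\in D$ with $d<m$, together with the point $n-a+m$ when $m\le a$. The tangent space of $\Omega_{\omega_a}$ consists of the functions supported at that extra point.

The level $m$ part of $\mathfrak p$ consists of the operators $y^{-m}h(y\partial)$ with $\deg h<m$. Such an operator gives the tangent vector $h|_{A_m}$. There are at most $m$ elements $d\in D$ with $d<m$, and exactly $m$ when $m\le n-a$.

By polynomial interpolation, the graded map $\Gamma\times\Omega_{\omega_a}\to Y_{\omega_a}$ is surjective on tangent spaces at the origin. Its pullback on functions is therefore injective, which proves the first claim.

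If $a\le n-a$, the map is bijective on tangent spaces in degrees at most $a$. After discarding coordinates of higher degree it is a $\Gamma$-equivariant isomorphism. The coordinates $t_1,\dots,t_a$ then extend to invariants. ∎

### 4.3 Charge conjugation

Twisting all currents by the diagram automorphism preserves the properties listed in Section 2.1 and exchanges $Q$ with $\bar Q$. It identifies $\mathcal O_{\omega_a}$ with $\mathcal O_{\omega_{n-a}}$ by the map $\iota$ induced by $L\mapsto(-1)^nL^\dagger$. Thus the correlator of $f$ with $n-a$ copies of $\bar Q$ is given by (4.3) for $\iota f$.

**Lemma 7.** *Let $a\le n/2$ and let $f\in\mathcal O_{\omega_a}$ be $\Gamma$-invariant, with restriction $g(t_1,\dots,t_a)$. Then $\iota f$ restricts to $\tau g$ on $\Omega_{\omega_{n-a}}$.*

*Proof.* Let $X_j$ be the vector field that moves $E$ by $\partial^j$. These fields commute, and they preserve $\Gamma$-invariants because $[\partial^j,\mathfrak p]\subset\mathfrak p$.

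Suppose $\ker L$ moves by an operator $P$ with coefficients in $\mathbb C[[y^{-1}]]$. Then $\delta L=P'L-LP$. Since $L\equiv\partial^n$ modulo $\mathfrak p$, we have $P'\equiv P$ modulo $\mathfrak p$. Taking adjoints shows that $\ker L^\dagger$ moves by $-P'^\dagger$.

So $\iota$ preserves $\Gamma$-invariants and takes $X_j$ to $(-1)^{j+1}X_j$ on them. It also preserves evaluation at the origin. By (4.2), the restriction of an invariant to the cell is its Taylor series along the flows $(-1)^{j+1}X_j$. The claim follows. ∎

## 5 Counting the generators

### 5.1 Upper bounds

**Proposition 8.** *If $\nu$ is neither zero nor fundamental, then $\mathcal G_\nu=0$.*

The proof is in Appendix B.

#### Antisymmetric representations

For $1\le c\le n-1$, let $\mathcal Q_c$ be the span of the coefficients of $Q(z_1)\cdots Q(z_c)|0\rangle$. Let $\bar{\mathcal Q}_c$ be defined in the same way from $n-c$ copies of $\bar Q$. Both lie in $\mathcal V_+$, by $n$-ality.

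Take $f\in\mathcal G_{\omega_c}$. It kills $W_{k,-m}\mathcal V^{\omega_c}$ for $m\ge k$, so it is $\Gamma$-invariant by Lemma 5. By Lemma 6 and (4.3), it is determined by its values on $\mathcal Q_c$. Hence the $(\wedge^c)^{\otimes b}$ part of $U$ can be lifted to $\mathcal Q_c$. By conjugation it can also be lifted to $\bar{\mathcal Q}_c$.

Now let $f\in\mathcal O_{\omega_a}$ be arbitrary. Expand $\Phi_f(z_I+x,z_J)$ at large $x$. The coefficient of $x^{j-1}$ generates the values of $f$ on $u_{(-j)}v$, for $u\in\mathcal Q_{|I|}$ and $v\in\mathcal Q_{|J|}$. Also, $f$ kills $\partial\mathcal Q_a$ exactly when $\Phi_f$ is translation invariant. By (4.3),
$$f|_{\Omega_{\omega_a}}\in\mathcal D_a\iff f\text{ kills }\partial\mathcal Q_a\text{ and all }(\mathcal Q_i)_{(-j)}\mathcal Q_{a-i}\quad(0<i<a,\ j\ge1).\tag{5.1}$$
The same holds for $\iota f$, $\mathcal D_{n-a}$ and products of $\bar Q$.

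Together with Lemma 7, this embeds $\mathcal G_{\omega_a}$ in $\mathcal D_{a,n}$ for $a\le n/2$.

#### Singlets

Let $\nu=0$ and $E_0=\mathbb C[y]_{<n}$. The interpolation argument of Lemma 6 shows that every $E\in Y_0$ is uniquely $(1+P)E_0$, with $P\in\mathfrak p$ of order less than $n$. In particular, the only $\Gamma$-invariants are constants.

For $2\le k\le n$, let $f_k(E)$ be the coefficient of $y^{-1}\partial^{k-1}$ in $P$. Products of elements of $\mathfrak p$ have coefficients $O(y^{-2})$. So acting by $\gamma\in\Gamma$ adds to $f_k$ the corresponding coefficient of $\gamma$. Thus $f_k\in\mathcal O_0$, and by Lemma 5
$$\xi_{l,m}f_k=c_k\,\delta_{l,k}\,\delta_{m,k}\qquad(m\ge l),\quad c_k\ne0.\tag{5.2}$$

Suppose $f\in\mathcal G_0$ has degree $k$. For $m\ge l$, the vector $W_{l,-m}v$ lies in $C_1$ if $v\in\mathcal V_+$ or $m>l$. So all $\xi_{l,m}f$ vanish, except that $\xi_{k,k}f$ may be a nonzero constant when $2\le k\le n$. It follows that $f$ is a multiple of $f_k$ if $2\le k\le n$, and is zero otherwise. The singlet part of $U$ is therefore spanned by the $W_k$.

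We next evaluate $f_k$ on $\Omega_{\omega_n}$. Put $\gamma(\partial)=\exp\sum_jt_j(-\partial)^j$. Then
$$E_t=\gamma^{-1}y\,\mathbb C[y]_{<n}=(y-\gamma'/\gamma)\,\mathbb C[y]_{<n},$$
so $f_k(E_t)=(-1)^{k+1}k\,t_k$. At $z=(x,0,\dots,0)$, formula (3.1) gives $t_k=-(x/n)^k/k$. Thus $f_k$ has degree $k$ in $z_1$.

If $f_k$ kills $C_1$, then (4.3) with $a=n$ must decay as $z_1\to\infty$. This forces $k<r(n-1)$.

### 5.2 Existence

By Section 5.1, $U$ has a homogeneous basis made of currents, some of the $W_k$, and elements of *type $c$*, meaning elements of the $(\wedge^c)^{\otimes b}$ part.

Consider the monomials in these basis elements and their derivatives, other than $1$ and the basis elements themselves. For each monomial separately, choose any ordering of its factors and any homogeneous lifts of them to $\mathcal V$. **The resulting normally ordered products span $C_1$.**

Indeed, the associated graded of Li's filtration is a commutative differential algebra generated by lifts of $U$ [19]. Changing the ordering or the lifts changes a monomial only by terms with more derivatives, or with equally many derivatives and more factors. In each weight the claim follows by descending induction.

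#### Antisymmetric representations

Let $a\le n/2$, and let $g\in\mathcal D_{a,n}$ have degree $d<r(n-1)$. By Lemma 6 it extends to a $\Gamma$-invariant $f\in\mathcal O_{\omega_a}$. We check that $f$ kills every monomial.

If a monomial contains a current or a $W_k$, we put that factor first. The monomial is then killed by the definition of $\mathcal F_\nu$ or by Lemma 5.

Otherwise its factors have types $c_1,\dots,c_s$. By $n$-ality we may assume $\sum c_i=a+kn$ with $0\le k\le s-1$. There are three cases.

- **$k=0$.** Choose the lifts in the spaces $\mathcal Q_{c_i}$. The monomial is killed by (5.1).
- **$k=s-1$.** Then $\sum(n-c_i)=n-a$. Choose the lifts in the spaces $\bar{\mathcal Q}_{c_i}$. The monomial is killed by Lemma 7 and the conjugate of (5.1).
- **$1\le k\le s-2$.** We show that its weight is too large.

For the last case, put $\lambda=\sum\omega_{c_i}$ and $\kappa=\lambda-(k^n)$. Then $\kappa_1\ge2$, $\kappa_n\le-1$, and the entries of $\kappa$ sum to $a$. Fix $j<n$. If $\kappa_j\ge1$, then $\kappa_1+\dots+\kappa_j\ge j+1$. If $\kappa_j\le0$, the remaining entries sum to at most $-1$, so $\kappa_1+\dots+\kappa_j\ge a+1$.

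In either case the partial sum exceeds that of $\omega_a$. So every simple root occurs in $\lambda-\omega_a$ with a positive coefficient. The monomial therefore has weight at least
$$\Delta_\lambda\ge\Delta_{\omega_a}+r(n-1)>\Delta_{\omega_a}+d,$$
and $f$ kills it.

Hence $f\in\mathcal G_{\omega_a}$. Applying the same upper bound and existence argument to the twisted algebra gives the statements about $m_{n-a,d}$.

#### Singlets

Let $2\le k\le n$ and $k<r(n-1)$. The functional $f_k$ kills the monomials that begin with a current. By (5.2), it also kills those that begin with some $W_l$. Any other monomial of $n$-ality zero has at least two factors, so its weight is at least $2\Delta_{\omega_1}=r(n-1)>k$. Thus $f_k\in\mathcal G_0$.

This completes the proof of Theorem 1. ∎

## A Drinfeld–Sokolov details

We prove Lemma 3 by reducing it to $\mathcal V_2$. For $M=\mathcal V_b$ or $\mathcal V_b/K$, full faithfulness of $\mathsf H$ gives
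$$\operatorname{Hom}(\mathbb V_\nu^{\boxtimes b},M)\cong\operatorname{Hom}(\mathbb V_\nu^{\boxtimes(b-1)},\mathsf HM).\tag{A.1}$$
The centre of the reduced puncture imposes no further condition on the right, because it acts like the other copies. The isomorphism is natural, linear over the centre, and graded up to a shift.

**Part (i).** For $\mathcal V_2$, homomorphisms from a Weyl module of one current algebra form a Weyl module of the other [6, 8]. So (A.1) identifies the affine primaries in $\mathcal V^\nu$ with $R_\nu^{\otimes b}\otimes\operatorname{End}\mathbb V_\nu$.

The character shows that $\mathcal V$ has no singlets of weight one, so the Virasoro mode $L_1$ kills that weight space. Since $\mathcal V$ is simple, it has a nondegenerate invariant bilinear form [20]. This form identifies $\mathcal F_\nu$ with the multiplicity space of primaries in $\mathcal V^{\nu^*}$. The adjoint of a central mode is central, and $H_{\nu^*}=H_\nu$. This proves (i).

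**Part (ii).** Suppose the correlator vanishes in $\mathcal V_b$. Project the coefficients of $Q_{\lambda_1}(z_1)\cdots Q_{\lambda_N}(z_N)|0\rangle$ to the block $\nu$, and let $M$ be the current algebra submodule they generate.

Their span is stable under nonnegative current modes, so $\langle\nu|$ kills $M$. Therefore $M$ is filtered by quotients of Weyl modules generated above weight $\Delta_\nu$. By exactness, $\mathsf HM$ misses the lowest weight space of $\mathcal V_{b-1}^\nu$.

The components of $Q_{\lambda_i}$ of highest weight at the reduced puncture are cocycles. Their classes are the fields $Q_{\lambda_i}$ of $\mathcal V_{b-1}$. So the correlator also vanishes in $\mathcal V_{b-1}$, and eventually in $\mathcal V_2$.

There the $Q_\lambda$ are matrix coefficients on $SL_n$, and their product at $z=0$ is the pointwise product. It has a nonzero $\nu$ component, which is a contradiction.

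**Part (iii).** Chiral differential operators exist over $\mathbb C[\epsilon]$, with left and right levels $-n+\epsilon$ and $-n-\epsilon$ [8]. Use the same expression in negative current modes to define $S_k^L$ and $S_k^R$. They agree at $\epsilon=0$ [7]. Following [7], set
$$W_k=\epsilon^{-1}(S_k^L-S_k^R)\big|_{\epsilon=0}.$$
Left and right currents commute, so $J_{(j)}W_k\in K$. Moreover $S^L_{l\,(j)}W_k$ is the first-order term in $\epsilon$ of $S^L_{l\,(j)}S^L_k$. This is the definition of the Poisson bracket on the centre. So (iii) holds for $b=2$.

The class of $W_k$ defines a homomorphism $\mathbb V_0^{\boxtimes2}\to\mathcal V_2/K$. By exactness, $\mathsf H$ takes the subalgebra $K$ of $\mathcal V_b$ to that of $\mathcal V_{b-1}$. So (A.1) transports this homomorphism to every $b$, and we lift the image of the vacuum to a singlet $W_k$.

For $j\ge0$, the operator $S_{l\,(j)}$ is a module map $\mathcal V_b/K\to\mathcal V_b$. Naturality of (A.1) therefore transports the formula for $S_{l\,(j)}W_k$ as well. ∎

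## B Separating a cluster

We prove Proposition 8. Suppose $0\ne f\in\mathcal G_\nu$ has degree $d$. Add columns to $\nu$ so that $f$ is nonzero on $\Omega_\nu$, and put $N=|\nu|$.

Define $a<n$ by $\nu_1=\dots=\nu_a>\nu_{a+1}$, and put $\mu=\nu-\omega_a$. Let $I=\{1,\dots,a\}$ and let $J$ be its complement. We send $z_I+x$ to infinity, and show that $f$ must tend to zero along some branch of eigenvalues but cannot.

### B.1 Limits of the correlators

Expand $\Phi_f(z_I+x,z_J)$ using the products $u_{(j)}v$ of the two clusters. The first cluster has no vacuum component, since $0<a<n$. The vacuum component of the second does not contribute, since $R_\nu$ does not occur in $(\mathbb C^n)^{\otimes a}$. Here we use that $\nu$ is not fundamental. As $f$ kills $C_1$,
$$\Phi_f(z_I+x,z_J)\longrightarrow0.\tag{B.1}$$

For $\Phi_\nu$ we need a selection rule. Suppose $\langle\nu|Y(u,x)v\rangle$ is nonzero on $\mathcal V^\lambda\times\mathcal V^\kappa$, and choose weights of $u,v$ with minimal sum for which it is nonzero. The Ward identities move a negative current mode on either argument to nonnegative modes on the other, which lowers the sum. On these weight spaces the pairing therefore factors through the quotients by $\mathfrak n$. By Lemma 3(i), $R_\nu\subset R_\lambda\otimes R_\kappa$.

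Consequently $\Delta_\nu\le\Delta_\lambda+\Delta_\kappa$, with equality only if $\nu=\lambda+\kappa$. For homogeneous $u,v$ the pairing is proportional to $x^{\Delta_\nu-\operatorname{wt}u-\operatorname{wt}v}$. So $\Phi_\nu$ has a limit, to which only $Q_\lambda$ and $Q_\kappa$ with $\lambda+\kappa=\nu$ contribute.

Here $\lambda$ is a partition of $a$ and $\nu-\lambda$ is dominant. This forces $\lambda=\omega_a$. By Lemma 3(ii),
$$\Phi_\nu(z_I+x,z_J)\longrightarrow\Phi_\infty=C'\circ\big(\Phi_{\omega_a}(z_I)\otimes\Phi_\mu(z_J)\big),\tag{B.2}$$
where $C'$ is a nonzero multiple of the Cartan projection. For generic $z$ we have $\Phi_\infty\ne0$.

### B.2 A chart at infinity

Let $c\in\Omega_\mu$ have the basis $e_1,\dots,e_n$ of Section 2.2. Its top $a$ degrees are consecutive, say $m,\dots,m+a-1$. Put $u_s=e_{a-s}$ for $0\le s<a$, and $u_a=y^{m+a}$. Define
$$E(c,p)=\operatorname{span}(u_1-p_1u_0,\ \dots,\ u_a-p_au_0,\ e_{a+1},\dots,e_n)\in\Omega_\nu.$$

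This family contains every $E\in\Omega_\nu$ sufficiently close to a given point $c_\infty\in\Omega_\mu$ in the Grassmannian. Indeed, such an $E$ has a basis consisting of $e_{a+1},\dots,e_n$ and vectors $u_s+\sigma_su_a$ with $s<a$. Since $E$ has no element of degree $m$, we have $\sigma_0\ne0$, and we can solve for $p$. Also $c\to c_\infty$ as $E\to c_\infty$.

The family is dense in $\Omega_\nu$. So $F(c,p)=f(E(c,p))$ is a nonzero polynomial, homogeneous of degree $d$ with $\deg p_s=s$.

Up to a constant, the Wronskian of $E(c,p)$ is $B_0+\sum_{s=1}^ap_sB_s$. The $B_s(y)$ depend polynomially on $c$, and at $c=0$ they are nonzero multiples of $y^{N-s}$.

Requiring $\zeta_1,\dots,\zeta_a$ to be roots is a linear system for $p$. Solve it by Cramer's rule and cancel the Vandermonde determinant. The solution $p(c,\zeta)$ is homogeneous and rational, and is regular near $c=0$, $\zeta=(1,\dots,1)$. Each $p_s(0,\zeta)$ is a nonzero multiple of the $s$-th elementary symmetric polynomial in $\zeta$.

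Put $G(c,\zeta)=F(c,p(c,\zeta))$. By homogeneity, for large $x$,
$$G(c,z_I+x)=\sum_{k\ge0}x^{d-k}G_k(c,z_I),\tag{B.3}$$
locally uniformly in $(c,z_I)$. Each $G_k$ is a homogeneous polynomial of degree $k$.

**Some $G_k$ with $k\le d$ is nonzero.** Choose a monomial $c^\alpha$ occurring in $F$ with as few factors as possible, and let $F_\alpha(p)$ be its coefficient. The coefficient of $c^\alpha$ in $G$ is then $F_\alpha(p(0,\zeta))$. This is a nonzero polynomial in $\zeta$ of degree $d-\deg c^\alpha$. Substituting $\zeta=z_I+x$ produces a nonzero term with a nonnegative power of $x$, as claimed.

Let $k\le d$ be minimal with $G_k\ne0$. Choose generic real $z_I,z_J$ such that $\Phi_\infty\ne0$, and such that $G_k(c,z_I)\ne0$ for every $c\in\Omega_\mu$ with Wronskian $\prod_{j\in J}(y-z_j)$. This is possible because a hypersurface in $\Omega_\mu$ cannot have dense image under the Wronski map.

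### B.3 The contradiction

Use the Hilbert–Schmidt norm. The projectors $\pi_E$ are mutually orthogonal and their number is bounded. By (B.2), for each large real $x$ there is an eigenvalue $E_x$ with $\|\Phi_\nu\pi_{E_x}\|\ge\varepsilon$, for a fixed $\varepsilon>0$. By (4.1) and (B.1),
$$f(E_x)\longrightarrow0.$$

Pass to a sequence $x\to\infty$ along which $\pi_{E_x}\to\pi$ and $E_x\to E_\infty$ in the Grassmannian. Then $\Phi_\infty\pi\ne0$.

The Gaudin operator tends to that of the points $z_J$ alone. So the image of $\pi$ consists of its eigenvectors, with eigenvalue the operator whose kernel is $E_\infty$. The map $\Phi_\infty$ factors through the $\mu$-isotypic component of the tensor factors in $J$. Some of these eigenvectors therefore project nontrivially to that component.

By Section 2.2, $E_\infty\in\Omega_\mu$ and $\operatorname{Wr}E_\infty=\prod_{j\in J}(y-z_j)$. Hence $E_x=E(c_x,p_x)$ with $c_x\to E_\infty$. The points $z_I+x$ are roots of $\operatorname{Wr}E_x$, so $p_x=p(c_x,z_I+x)$ for large $x$. Now (B.3) gives
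$$f(E_x)=x^{d-k}\big(G_k(E_\infty,z_I)+o(1)\big).$$
This does not tend to zero, which is a contradiction. ∎
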